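\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Q}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of a kinetic central limit theorem]
{A short proof of the central limit theorem for one-dimensional kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bassetti, Ladelli and Matthes proved that the solution of a Kac-type equation
with random collision coefficients converges to a scale mixture of
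$\alpha$-stable laws whenever the initial law lies in the domain of normal
attraction. We give a short proof under the same hypotheses. The Fourier
distance to the steady state is bounded by $\eps|\xi|^\alpha+C_\eps|\xi|^\gamma$,
and the equation preserves the first term and damps the second. No tree
representation, martingale or limit theorem for triangular arrays is needed.
The mixing law is constructed directly, together with the criterion for its
moments to be finite.
\end{abstract}

\maketitle

\section{Introduction}

The analogy between relaxation in Kac's model of a gas and the central limit
theorem was explored by \citet{McKean} and was made into a precise method by
\citet{GR}, among others. \citet{BLM} extended the method to the equation
\begin{equation}\label{eq:ivp}
 \partial_t\phi(t,\xi)+\phi(t,\xi)=\Q[\phi(t,\cdot)](\xi),
 \qquad \phi(0,\xi)=\phi_0(\xi)\qquad(t>0,\ \xi\in\R),
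\end{equation}
with the gain operator
\[
 \Q[u](\xi):=\E[u(L\xi)u(R\xi)].
\]
Here $\phi_0$ is the characteristic function of a random variable $X_0$, and
$\phi(t,\cdot)$ is that of a probability measure $\mu(t)$. The coefficients
$L,R\ge0$ are random and may be dependent and unbounded. The class contains
Kac's model, its inelastic variants and models for the exchange of wealth. Put
\[
 \cS(s):=\E[L^s+R^s]-1\qquad(s>0).
\]
We assume throughout that
\begin{equation}\label{eq:H}
 \cS(\alpha)=0\ \text{ for some }\alpha\in(0,2],
 \qquad \cS(\gamma)<0\ \text{ for some }\gamma>0 .
\end{equation}
In outline, the main theorem of \citet{BLM} is the following.

\medskip
\emph{Let $\alpha\ne1$ and $\gamma>\alpha$. If $X_0$ is in the domain of normal
attraction of an $\alpha$-stable law, and has mean zero when $\alpha>1$, then
$\mu(t)$ tends weakly to a non-trivial scale mixture of that law as
$t\to\infty$.}
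\medskip

We reprove this theorem in full. This includes the description of the mixing
law, the moments of the limit, the degenerate regime $\gamma<\alpha$, and both
companion theorems for $\alpha=1$. The results of that paper on Wasserstein
rates and on densities need further hypotheses and are not treated here.

The proofs of the full theorem that we know are probabilistic. \citet{BLM}
write $\mu(t)$ as the law of a weighted sum over the leaves of a random tree.
They show that the $\alpha$-th powers of the weights add up to a martingale,
and they identify its limit through theorems of \citet{DL} and \citet{Liu}.
They then verify, conditionally on the weights and along subsequences, the
hypotheses of the central limit theorem for triangular arrays. \citet{BL}
extend this scheme to multiple collisions and self-similar limits. A more
transparent representation, by a branching random walk in continuous time, was
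found by \citet{BBM} and developed by \citet{BKM} and \citet{BDM}. It still
requires the branching process and limit theorems for its martingale.

Analytic arguments, based on the Fourier distances of \citet{GTW}, are shorter
but have given less. \citet{MT} treat $\alpha=1$ under an extra moment
assumption. \citet{BCG} require the expansion of $\phi_0$ at the origin to have
a remainder $O(|\xi|^{\alpha+\delta})$ with $\delta>0$, whereas normal
attraction provides only $o(|\xi|^\alpha)$; see the discussion in
\citet[Section 2.2]{BL}. For three-dimensional Maxwell molecules, remainders of
the latter kind were handled by \citet{TV} when the energy is finite and by
\citet{CK} when it is infinite. As Cannone and Karch point out, their argument
needs the analogue of $\cS(\alpha)\neq0$.

Our observation is that the analytic route gives the whole theorem if two
powers of $|\xi|$ are used at once. Let $\psi$ be a steady state with
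$\phi_0-\psi=o(|\xi|^\alpha)$. For each $\eps>0$ there is then a constant $C$
with $|\phi_0-\psi|\le\eps|\xi|^\alpha+C|\xi|^\gamma$. Both powers are
eigenfunctions of the linearized equation, and this yields
\[
 |\phi(t,\xi)-\psi(\xi)|\le\eps|\xi|^\alpha+Ce^{t\cS(\gamma)}|\xi|^\gamma .
\]
Now let $t\to\infty$ and then $\eps\to0$. The steady state is supplied by a
monotone iteration and one moment inequality.

The individual tools are old. The closest earlier work is \citet{BCG}:
Proposition \ref{prop:bound} below is an instance of their pointwise comparison
estimate, which we prove afresh for unbounded coefficients. Splitting a
remainder into a small multiple of the critical power and a large multiple of a
higher power is familiar from the method of \citet{Lindeberg}. The monotone
iteration is from \citet{DL}, who also showed that the behaviour of a Laplace
transform at the origin determines the limit of its iterates under $\Q$. The
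moment argument is in the manner of \citet{KP} and \citet{Liu}. What we
contribute is the combination, which to our knowledge has not been used to
prove this theorem. We quote only textbook results: Banach's fixed point
theorem, the continuity theorems for Fourier and Laplace transforms, basic
facts on stable laws and, for Theorem \ref{thm:weights}(i) alone, the
convergence of non-negative martingales.

Section \ref{sec:prelim} gives an example and derives the estimate displayed
above. The limit theorems are stated in Section \ref{sec:results} and proved in
Section \ref{sec:proofs}. The proof of the main result, Theorem \ref{thm:main},
is complete at the end of Section \ref{sec:conv}. Random trees appear only
afterwards, to recover two statements of \citet{BLM} that are formulated in
terms of them.

\section{An example and preliminary results}\label{sec:prelim}

\subsection{Example}
The following model from \citet{BLM} shows why a single power of $|\xi|$ is not
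enough. Let $R=1/2$, and let $L$ equal $1/2$ or $\sqrt5/2$ with equal
probabilities. Then $\cS(2)=0$ and $\cS(4)=-1/8$. Take $X_0$ symmetric, with
finite variance and no finite moment of any order above $2$. Let $\psi$ be the
limiting steady state, which has a finite fourth moment. For
$d_s(t):=\sup_{\xi\neq0}|\phi(t,\xi)-\psi(\xi)|/|\xi|^s$, the usual estimate
reads $d_s(t)\le e^{t\cS(s)}d_s(0)$. It gives no decay for $s=2$, and
$d_s(0)=\infty$ for every $s>2$.

\subsection{The solution as a fixed point}
Let $\D$ be the closed unit disc of $\mathbb C$. By telescoping,
\begin{equation}\label{eq:prod}
 \Big|\prod_{j=1}^nz_j-\prod_{j=1}^nw_j\Big|\le\sum_{j=1}^n|z_j-w_j|
 \qquad(z_j,w_j\in\D).
\end{equation}
Hence continuous functions $u,v:\R\to\D$ satisfy
\begin{equation}\label{eq:lip}
 \big|\Q[u](\xi)-\Q[v](\xi)\big|\le\E\big[\,|u-v|(L\xi)+|u-v|(R\xi)\,\big].
\end{equation}
Consider the complete metric space of continuous functions
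$f:[0,\infty)\times\R\to\D$, with distance $\sup_{t,\xi}e^{-2t}|f-g|$. In this
space, \eqref{eq:ivp} is equivalent to $\phi=T\phi$, where
\[
 (Tf)(t,\xi):=e^{-t}\phi_0(\xi)+\int_0^te^{-(t-s)}\Q[f(s,\cdot)](\xi)\,ds .
\]
By \eqref{eq:lip}, $T$ is a contraction with constant $2/3$. So there is a
unique solution $\phi$, and it belongs to every non-empty closed set that $T$
maps into itself. One such set consists of the $f$ for which each $f(t,\cdot)$
is a characteristic function. Thus $\mu(t)$ is well defined.

\subsection{A bound with two powers}

\begin{proposition}\label{prop:bound}
Let $\psi:\R\to\D$ be continuous with $\Q[\psi]=\psi$, and let $\eps,C\ge0$. If
$|\phi_0(\xi)-\psi(\xi)|\le\eps|\xi|^\alpha+C|\xi|^\gamma$ for all $\xi$, then
\[
 |\phi(t,\xi)-\psi(\xi)|\le h(t,\xi):=\eps|\xi|^\alpha+Ce^{t\cS(\gamma)}|\xi|^\gamma
 \qquad(t\ge0,\ \xi\in\R).
\]
\end{proposition}

\begin{proof}
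Since $\cS(\alpha)=0$, we have
$\E[h(s,L\xi)+h(s,R\xi)]=(\partial_sh+h)(s,\xi)$. Suppose that $|f-\psi|\le h$.
Writing $\psi=e^{-t}\psi+\int_0^te^{-(t-s)}\Q[\psi]\,ds$ and using
\eqref{eq:lip}, we get
\[
 |(Tf)(t,\xi)-\psi(\xi)|\le e^{-t}h(0,\xi)
 +\int_0^te^{-(t-s)}(\partial_sh+h)(s,\xi)\,ds=h(t,\xi).
\]
So $T$ maps the closed set $\{f:|f-\psi|\le h\}$ into itself. This set contains
$f\equiv\psi$, and therefore it contains $\phi$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $w:\R\to\mathbb C$ satisfy $w(0)=0$ and $|w|\le2$. Suppose that, as $x\to0$,
$w(x)=o(|x|^\alpha)$ if $\gamma>\alpha$, and $w(x)=O(|x|^\alpha)$ if
$\gamma<\alpha$. Then for every $\eps>0$ there is a $C$ such that
\[
 |w(x)|\le\eps|x|^\alpha+C|x|^\gamma\qquad(x\in\R).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that, for $|x|\le\delta$, one has
$|w(x)|\le\eps|x|^\alpha$ in the first case and $|w(x)|\le|x|^\gamma$ in the
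second. For $|x|>\delta$ one has $|w(x)|\le2\delta^{-\gamma}|x|^\gamma$.
\end{proof}

\section{Convergence results}\label{sec:results}

For $\alpha<2$, normal attraction to an $\alpha$-stable law is expressed by the
existence of finite limits
\begin{equation}\label{eq:tails}
 c^+=\lim_{x\to+\infty}x^\alpha P\{X_0>x\},\qquad
 c^-=\lim_{x\to+\infty}x^\alpha P\{X_0<-x\}.
\end{equation}
We allow $c^+=c^-=0$. Set
\[
 k:=\frac{\pi(c^++c^-)}{2\Gamma(\alpha)\sin(\pi\alpha/2)},\qquad
 \eta:=\frac{c^+-c^-}{c^++c^-}\quad(\eta:=0\text{ if }k=0).
\]
We consider four hypotheses on $X_0$, each with its own exponent $\Psi$.
\begin{itemize}
\item[(A)] $\alpha\in(0,1)\cup(1,2)$, \eqref{eq:tails} holds, and $\E[X_0]=0$ if
 $\alpha>1$. Here
 \[\Psi(\xi):=k|\xi|^\alpha\big(1-i\eta\tan(\pi\alpha/2)\sign\xi\big).\]
\item[(B)] $\alpha=2$, $\E[X_0]=0$ and $\sigma^2:=\E[X_0^2]<\infty$. Here
 $\Psi(\xi):=\sigma^2\xi^2/2$.
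\item[(C)] $\alpha=1$ and $X_0$ has a finite mean $m_0$. Here
 $\Psi(\xi):=-im_0\xi$.
\item[(D)] $\alpha=1$ and \eqref{eq:tails} holds. Here
 $\Psi(\xi):=k|\xi|+i(c^+-c^-)\xi\log|\xi|$, with $\Psi(0):=0$.
\end{itemize}
In each case $\re\Psi\ge0$, and $e^{-\Psi}$ is the characteristic function of a
random variable $Z$. Thus $Z$ is $\alpha$-stable in cases (A), (B) and (D), and
$Z=m_0$ in case (C). It vanishes identically exactly when $k$, $\sigma$ or
$m_0$, as appropriate, is zero. If $k>0$ in (A) or (D), then $Z$ has a density,
and for $p>0$ the moment $\E|Z|^p$ is finite if and only if $p<\alpha$. See
\citet[Chapters VI and XVII]{Feller}.

\subsection{Convergence in distribution}
The function $\cS$ is convex, so it cannot take negative values on both sides
of $\alpha$. If $\gamma<\alpha$, we put $M:=0$. If $\gamma>\alpha$, we take $M$
from the next lemma. In both cases
\begin{equation}\label{eq:fix}
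 M\overset{d}{=}L^\alpha M+R^\alpha M',
\end{equation}
where $M'$ is a copy of $M$, and $M$, $M'$ and $(L,R)$ are independent.

\begin{lemma}\label{lem:M}
Let $\gamma>\alpha$. Then \eqref{eq:fix} has a solution $M\ge0$ with $\E[M]=1$.
For $p>\alpha$, the moment $\E[M^{p/\alpha}]$ is finite if and only if
$\cS(p)<0$. Moreover, $M$ is constant if and only if $L^\alpha+R^\alpha=1$ a.s.
\end{lemma}

The following theorem contains Theorems 3.2, 3.3 and 3.4 of \citet{BLM}, in the
numbering of the arXiv version.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and one of {\rm(A)}, {\rm(B)}, {\rm(C)}. As $t\to\infty$,
$\mu(t)$ converges weakly to the law of $V_\infty:=M^{1/\alpha}Z$, with $M$ and
$Z$ independent. That is,
\[
 \phi(t,\xi)\longrightarrow\phi_\infty(\xi):=\E\big[e^{-M\Psi(\xi)}\big]
 \qquad(\xi\in\R).
\]
In addition:
\begin{itemize}
\item[(i)] If $\gamma<\alpha$ or $Z=0$, then $V_\infty=0$. If
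 $L^\alpha+R^\alpha=1$ a.s., then $V_\infty=Z$.
\item[(ii)] Let $\gamma>\alpha$ and $Z\not\equiv0$. Then $V_\infty$ is not
 constant, except in case {\rm(C)} with $L+R=1$ a.s. In case {\rm(A)}, for
 $p>0$, $\E|V_\infty|^p<\infty$ if and only if $p<\alpha$. In cases {\rm(B)} and
 {\rm(C)}, for $p>\alpha$, $\E|V_\infty|^p<\infty$ if and only if $\cS(p)<0$.
\item[(iii)] If $\gamma>\alpha$, the law of $M$ is the only non-negative
 solution of \eqref{eq:fix} with mean one.
\end{itemize}
\end{theorem}

\begin{remark}
For $\gamma>\alpha$ the proof also shows that
$\sup_{\xi\ne0}|\phi(t,\xi)-\phi_\infty(\xi)|/|\xi|^\alpha\to0$. Indeed, this
quotient is at most $\eps+Ce^{t\cS(\gamma)}N^{\gamma-\alpha}$ for $|\xi|\le N$,
and at most $2N^{-\alpha}$ for $|\xi|>N$.
\end{remark}

\subsection{Random weights and the case (D)}
Two statements of \citet{BLM} refer to the weights of a random tree. Start from
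$\beta_{1,1}=1$. Given $\beta_{1,n},\dots,\beta_{n,n}$, choose one entry
$\beta$ uniformly at random and replace it by the two entries $L_n\beta$ and
$R_n\beta$, where $(L_n,R_n)$ is a fresh copy of $(L,R)$. This defines
$\beta_{1,n+1},\dots,\beta_{n+1,n+1}$. Let $X_1,X_2,\dots$ be copies of $X_0$,
and let $P\{\nu_t=n\}=e^{-t}(1-e^{-t})^{n-1}$ for $n\ge1$. The array of
weights, the $X_j$ and $\nu_t$ are all independent. Put
\[
 q(b):=\E[\sin(bX_0)],\qquad
 V_t^*:=\sum_{j=1}^{\nu_t}\big(\beta_{j,\nu_t}X_j-q(\beta_{j,\nu_t})\big).
\]
Without the centering terms this sum has law $\mu(t)$. That fact explains the
interest of $V_t^*$, but we shall not use it. Part (i) below shows that $M$ has
the law of the mixing variable in \citet{BLM}, and part (ii) is their
Theorem 3.5.

\begin{theorem}\label{thm:weights}
Assume \eqref{eq:H}.
\begin{itemize}
\item[(i)] The sums $\sum_{j=1}^n\beta_{j,n}^\alpha$ have mean one and converge
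 almost surely. Their limit has the law of $M$.
\item[(ii)] In case {\rm(D)}, $V_t^*$ converges in distribution, as
 $t\to\infty$, to a variable $V_\infty^*$ with characteristic function
 $\E[e^{-M\Psi(\xi)}]$. It is zero if $\gamma<1$ or $k=0$, and it has the law
 of $Z$ if $L+R=1$ a.s. If $\gamma>1$ and $k>0$, it is not constant, and for
 $p>0$ one has $\E|V^*_\infty|^p<\infty$ if and only if $p<1$.
\end{itemize}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Construction of the mixing variable (Lemma \ref{lem:M})}

\begin{proof}[Proof of Lemma \ref{lem:M}]
Write $A=L^\alpha$ and $B=R^\alpha$, so that $\E[A+B]=1$. Let $Y_0=1$, and let
$Y_{n+1}$ have the law of $AY_n+BY_n'$, with independence as in \eqref{eq:fix}.
Then $\E[Y_n]=1$, and the Laplace transforms $f_n(x)=\E[e^{-xY_n}]$ satisfy
\[
 f_{n+1}(x)=\E[f_n(Ax)f_n(Bx)]\qquad(x\ge0).
\]
Jensen's inequality gives $f_1\ge f_0$, and the recursion preserves order. So
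$f_n$ increases to a solution $f$ of $f(x)=\E[f(Ax)f(Bx)]$ with
$e^{-x}\le f(x)\le1$. Since $f(0+)=1$, the $Y_n$ converge in distribution to a
variable $M\ge0$ with Laplace transform $f$, and $M$ solves \eqref{eq:fix}.

Let $p>\alpha$, $r=p/\alpha$ and $\rho=\E[A^r+B^r]=1+\cS(p)$. Suppose first that
$\rho<1$. With $c=r2^{r-1}$, we have for $a,b\ge0$
\[
 (a+b)^r\le a^r+b^r+c\,(a^{r-1}b+ab^{r-1}),\qquad
 a^{r-1}b+ab^{r-1}\le a^r+b^r .
\]
The first inequality is the mean value theorem on $[\max(a,b),a+b]$, and the
second is $(a^{r-1}-b^{r-1})(a-b)\ge0$. Therefore $y_n=\E[Y_n^r]$ satisfies
\[
 y_{n+1}\le\rho y_n+c\rho\,\E[Y_n^{r-1}]\,\E[Y_n]\le\rho y_n+c\,y_n^{1-1/r}.
\]
The right-hand side is increasing in $y_n$ and has the fixed point
$K=(c/(1-\rho))^r\ge y_0$. Hence $y_n\le K$ for all $n$, and $\E[M^r]\le K$ by
Fatou's lemma. The choice $p=\gamma$ shows that $(Y_n)$ is uniformly
integrable, so $\E[M]=1$.

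Conversely, suppose that $\E[M^r]<\infty$. We have $P\{AB>0\}>0$, since
otherwise $1+\cS(\gamma)=\E[(A+B)^{\gamma/\alpha}]\ge1$. Also $P\{M>0\}>0$. As
$(a+b)^r\ge a^r+b^r$, with strict inequality when $ab>0$, equation
\eqref{eq:fix} gives $\E[M^r]>\rho\,\E[M^r]$. Thus $\rho<1$.

Finally, if $A+B=1$ a.s., then every $Y_n$ equals $1$, and so does $M$. If $M$
is constant, then $M=1$, and \eqref{eq:fix} forces $A+B=1$ a.s.
\end{proof}

\subsection{The initial condition near the origin}
The next lemma is a classical step in the stable limit theorem for independent,
identically distributed summands; compare \citet[Section XVII.5]{Feller}. It
does not involve the kinetic equation. We include a proof, which also covers
$c^+=c^-=0$.

\begin{lemma}\label{lem:exp}
In cases {\rm(A)}, {\rm(B)} and {\rm(C)},
$\phi_0(\xi)=1-\Psi(\xi)+o(|\xi|^\alpha)$ as $\xi\to0$. In case {\rm(D)}, for
each fixed $\xi$, $\phi_0(b\xi)e^{-i\xi q(b)}=1-b\Psi(\xi)+o(b)$ as
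$b\downarrow0$.
\end{lemma}

\begin{proof}
Cases (B) and (C) are Taylor's formula. In the other cases fix $\xi$ and put
$G(y)=e^{i\xi y}-1-i\xi\tau(y)$, where $\tau(y)$ is $0$, $\sin y$ or $y$
according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Then
$|G(y)|\le C\min(|y|^{s},|y|^{s'})$ with $s<\alpha<s'$, where $(s,s')$ is
$(0,1)$, $(0,2)$ or $(1,2)$ respectively. Let $\Lambda_b$ be $b^{-\alpha}$ times
the law of $bX_0$, and let $\Lambda$ have density
$\alpha c^\pm|y|^{-1-\alpha}$ for $\pm y>0$. By \eqref{eq:tails}, both tails of
$\Lambda_b$ converge to those of $\Lambda$ as $b\downarrow0$, and
$\Lambda_b\{|y|>x\}\le C'x^{-\alpha}$ for all $b,x>0$. The first fact gives
convergence of the integrals of $G$ over $\{\delta<|y|\le1/\delta\}$. The
second, summed over dyadic shells, bounds the rest by
$O(\delta^{s'-\alpha}+\delta^{\alpha-s})$, uniformly in $b$. Hence
\begin{equation}\label{eq:levy}
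 b^{-\alpha}\,\E[G(bX_0)]\longrightarrow\int G\,d\Lambda=-\Psi(\xi)
 \qquad(b\downarrow0).
\end{equation}
The last equality is the L\'evy--Khintchine formula for stable laws. It amounts
to the following standard integrals for $\xi>0$ and their complex conjugates
\citep[Section XVII.3]{Feller}:
\[
 \int_0^\infty G(y)\,\frac{\alpha\,dy}{y^{1+\alpha}}=
 \begin{cases}
  -\Gamma(1-\alpha)e^{-i\pi\alpha/2}\xi^\alpha,&\alpha\ne1,\\
  -\pi\xi/2-i\xi\log\xi,&\alpha=1.
 \end{cases}
\]
In case (A) we have $\E[G(bX_0)]=\phi_0(b\xi)-1$, and it suffices to take
$\xi=\pm1$. In case (D), \eqref{eq:levy} reads
$\phi_0(b\xi)=1+i\xi q(b)-b\Psi(\xi)+o(b)$. Since
$|q(b)|\le b^{3/4}\E|X_0|^{3/4}$, we have $q(b)^2=o(b)$. Multiplying by
$e^{-i\xi q(b)}=1-i\xi q(b)+o(b)$ gives the claim.
\end{proof}

\subsection{Proof of convergence (Theorem \ref{thm:main})}\label{sec:conv}
If $\E[M]=1$, dominated convergence gives
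\begin{equation}\label{eq:first}
 \E[e^{-zM}]=1-z+o(|z|)\qquad(z\to0,\ \re z\ge0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Psi(b\xi)=b^\alpha\Psi(\xi)$ for $b\ge0$. So $\phi_\infty$ is the
characteristic function of $M^{1/\alpha}Z$, and by \eqref{eq:fix},
\[
 \Q[\phi_\infty](\xi)=\E\big[e^{-(L^\alpha M+R^\alpha M')\Psi(\xi)}\big]
 =\phi_\infty(\xi).
\]
If $\gamma>\alpha$, then $\phi_0-\phi_\infty=o(|\xi|^\alpha)$ by Lemma
\ref{lem:exp} and \eqref{eq:first}. If $\gamma<\alpha$, then $\phi_\infty=1$ and
$\phi_0-\phi_\infty=O(|\xi|^\alpha)$. In both cases Lemma \ref{lem:split} and
Proposition \ref{prop:bound} give, for every $\eps>0$,
\[
 |\phi(t,\xi)-\phi_\infty(\xi)|\le\eps|\xi|^\alpha+C_\eps e^{t\cS(\gamma)}|\xi|^\gamma .
\]
Letting $t\to\infty$ and then $\eps\to0$ proves the convergence.

Assertion (i) follows from the definition of $M$ and Lemma \ref{lem:M}. Note
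here that $L^\alpha+R^\alpha=1$ a.s.\ implies $L,R\le1$, and hence
$\gamma>\alpha$. For (ii), recall that $P\{M>0\}>0$, that $Z$ has a density in
cases (A) and (B), and that $V_\infty=m_0M$ in case (C). The statements on
moments follow from Lemma \ref{lem:M} and
$\E|V_\infty|^p=\E[M^{p/\alpha}]\,\E|Z|^p$.

For (iii), note that the proof of convergence used nothing about $M\ge0$ beyond
\eqref{eq:fix} and $\E[M]=1$. Apply it with $\Psi(\xi)=|\xi|^\alpha$ and
$\phi_0=e^{-\Psi}$. Every such $M$ then satisfies
$\E[e^{-|\xi|^\alpha M}]=\lim_{t\to\infty}\phi(t,\xi)$, which determines its
Laplace transform.
\end{proof}

\subsection{Proof of the statements on random weights (Theorem \ref{thm:weights})}
The same bound works in discrete time. Let $\mathcal G_n$ be the
$\sigma$-algebra generated by the first $n$ rows of weights. Each entry of row
$n$ is split with probability $1/n$, so for $s\in\{\alpha,\gamma\}$,
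\begin{equation}\label{eq:step}
 \E\Big[\sum_{j=1}^{n+1}\beta_{j,n+1}^s\,\Big|\,\mathcal G_n\Big]
 =\Big(1+\frac{\cS(s)}{n}\Big)\sum_{j=1}^n\beta_{j,n}^s .
\end{equation}

\begin{lemma}\label{lem:disc}
Let $u:[0,\infty)\to\D$ be continuous, with $u(b)=1-zb^\alpha+o(b^\alpha)$ as
$b\downarrow0$, where $\re z\ge0$. Then
$\E\big[\prod_{j=1}^nu(\beta_{j,n})\big]\to\E[e^{-zM}]$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $v(b)=\E[e^{-zb^\alpha M}]$. By \eqref{eq:fix}, $v(b)=\E[v(Lb)v(Rb)]$. So
splitting an entry does not change $\E[\prod_jv(\beta_{j,n})]$, which therefore
equals $v(1)$ for all $n$. Lemma \ref{lem:split} applies to $(u-v)(|x|)$, by
\eqref{eq:first} if $\gamma>\alpha$ and because $v=1$ if $\gamma<\alpha$. With
\eqref{eq:prod} and \eqref{eq:step}, this gives
\[
 \Big|\E\Big[\prod_{j=1}^nu(\beta_{j,n})\Big]-v(1)\Big|
 \le\E\Big[\sum_{j=1}^n\big(\eps\beta_{j,n}^\alpha+C_\eps\beta_{j,n}^\gamma\big)\Big]
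 =\eps+C_\eps\prod_{m=1}^{n-1}\Big(1+\frac{\cS(\gamma)}m\Big).
\]
The product tends to zero because $-1\le\cS(\gamma)<0$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
(i) By \eqref{eq:step}, the sums form a non-negative martingale of mean one, so
they converge almost surely. Lemma \ref{lem:disc} with $u(b)=e^{-xb^\alpha}$,
$x\ge0$, shows that the limit has the Laplace transform of $M$.

(ii) Fix $\xi$ and put $u(b)=\phi_0(b\xi)e^{-i\xi q(b)}$. Conditioning on the
weights and on $\nu_t$, we find
\[
 \E[e^{i\xi V_t^*}]=\sum_{n\ge1}P\{\nu_t=n\}\,
 \E\Big[\prod_{j=1}^nu(\beta_{j,n})\Big].
\]
By Lemma \ref{lem:exp}, we may apply Lemma \ref{lem:disc} with $z=\Psi(\xi)$.
Since $\nu_t\to\infty$ in probability, the right-hand side tends to
$\E[e^{-M\Psi(\xi)}]$. The identity
$\Psi(b\xi)=b\Psi(\xi)+i(c^+-c^-)\xi\,b\log b$ shows that this is the
characteristic function of
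\[
 V_\infty^*=MZ+(c^+-c^-)M\log M,
\]
with $M$ and $Z$ independent and $0\log0=0$. The cases $M=0$, $k=0$ and $M=1$
can be read off from this formula. Now let $\gamma>1$ and $k>0$. For $p<1$ both
terms have a finite $p$-th absolute moment, since $\E[M]=1$. For $p\ge1$, the
conditional $p$-th absolute moment given $M$ is infinite on the event
$\{M>0\}$, which has positive probability. In particular $V_\infty^*$ is not
constant.
\end{proof}

\end{document}
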